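\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\smallbreak}

\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\alg}{{\tt BridgeTrav}}

\title{{\bf A Simple Proof of Optimal Exploration\\ of Terrains with Obstacles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robot whose vision has range 1 must see every point of an unknown polygonal terrain of area $A$ and total perimeter $P$, containing $k$ polygonal obstacles. Czyzowicz, Ilcinkas, Labourel and Pelc proved that the worst-case optimal length of its trajectory is $\Theta(P+A+\sqrt{Ak})$ if the robot is told $A$ or $k$, and asked whether this information is necessary.

We give a short, self-contained proof of their theorem, which also shows that no information is necessary. A single depth-first search, with no parameter to tune, explores every terrain at cost at most $8P+8A+10\sqrt{Ak}$. Its correctness follows by looking at a closest pair of points, and its cost follows by packing discs. With unlimited vision the same search costs at most $6P+10\sqrt{Ak}$, which implies the bound $O(P+D\sqrt{k})$ of the same authors for terrains of diameter $D$. Proofs of the matching lower bounds are included.

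\vspace*{0.5cm}

\noindent {\bf keywords:} mobile robot, on-line exploration, polygon with holes, limited vision.
\end{abstract}

\section{Introduction}

{\bf The background and the problem.}
A robot inspecting an unknown site has to sweep its open space, follow its walls, and travel from one obstacle to another. The third expense is the delicate one. A robot that walks to each obstacle as soon as it notices it may cross the same open space many times. We show that a simple rule for deciding when to leave for a new obstacle is optimal in the worst case.

We use the model of Czyzowicz, Ilcinkas, Labourel and Pelc~\cite{CILP}. A simple polygon $\cP_0$ contains pairwise disjoint simple polygons $\cP_1,\dots,\cP_k$, the \emph{obstacles}. The \emph{terrain} $\cT$ is the compact set obtained by deleting the interiors of the obstacles from $\cP_0$. Its boundary $\partial\cT$ is the union of the boundaries of the $k+1$ polygons. We write $P$ for the sum of their perimeters, $A$ for the area of $\cT$, and $D$ for its diameter. Note that
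\begin{equation}\label{eq:basic}
\sqrt{A}\leq D\leq P/2 ,
\end{equation}
because $\cT$ fits in a square of side $D$ and the boundary of $\cP_0$ passes through two points at distance~$D$.

The robot is a point that starts at some $s\in\cT$ and moves in $\cT$. With \emph{unlimited vision}, it sees from $p$ every point $q$ such that $pq\subseteq\cT$. With \emph{limited vision}, it sees only those of them with $|pq|\leq 1$. As in~\cite{CILP}, the robot recognizes the boundary points that it sees, keeps track of its position relative to $s$, and remembers its past. It has no map. A trajectory \emph{explores} $\cT$ if each point of $\cT$ is seen from some point of the trajectory. The \emph{cost} is the length of the trajectory.

{\bf Our results.}
The main theorem of~\cite{CILP} (Theorem 3.3 of the arXiv version, whose numbering we use) states that, with limited vision, the worst-case optimal cost is $\Theta(P+A+\sqrt{Ak})$ when $A$ or $k$ is known in advance. We give a simpler proof that uses neither of these values. Our algorithm explores every terrain and returns to $s$ at cost at most
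\[ 8P+8A+10\sqrt{Ak}. \]
This answers the main open question of~\cite{CILP}. With unlimited vision the cost is at most $6P+10\sqrt{Ak}$, which by~(\ref{eq:basic}) implies the bound $O(P+D\sqrt{k})$ of~\cite{CILP}. We also prove both matching lower bounds, using one explicit family of terrains. All implicit constants are absolute, and there are no hidden additive terms.

The whole algorithm is a depth-first search governed by one rule: go from $p$ to a point $q$ of a new obstacle when the disc with diameter $pq$ is empty and $p$ is a nearest point to $q$ on the curves toured so far. The rule involves no length scale, so the robot has nothing to estimate. The upper bounds need only three short lemmas, and no result from the literature is used.

{\bf Related work.}
The closest work is~\cite{CILP}, whose journal version is~\cite{CILP13}. There, the decision to approach an obstacle is governed by a quadtree that is refined during the exploration. For limited vision the terrain is cut into cells by a square grid, and the boundaries of the cells are estimated by a case analysis using the isoperimetric inequality. The mesh of the grid is tuned to $A/k$. It is found by repeatedly aborting and restarting the exploration, with one scheme and analysis for known $A$ and another for known $k$. Without either value, the optimal bound is obtained for fat terrains, and a factor $O(\min\{\log A,\log k\})$ is lost in general. We are not aware of a later simplification, or of an earlier answer to the open question. Our proof has no quadtree, no cells and no restarts. We keep three ideas of~\cite{CILP}: the recursion in which each boundary is toured once to record it and once to look for new obstacles; the use of grid lines to cope with limited vision; and the corridors and tiny non-convex obstacles of the lower bounds.

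Off-line, Dumitrescu and T\'oth~\cite{DT} studied the tight bound $O(P+D\sqrt{k})$ for watchman tours. Equally spaced parallel lines were already used by Few~\cite{Few} to build short paths through points of a square. Much of the on-line literature concerns a different measure, the competitive ratio. It is constant for polygons without obstacles~\cite{DKP,HIKK} and $\Omega(\sqrt{k})$ with $k$ obstacles~\cite{AKS}.

Both halves of our rule are classical. The empty diametral disc defines the Gabriel graph~\cite{GS}, and the closest-pair step in Lemma~\ref{l:visit} is the usual proof that this graph is connected. Joining a new point to a nearest old one is the greedy algorithm for on-line Steiner trees~\cite{IW}. The observation that the new endpoints of the long connections are then far apart, used in Lemma~\ref{l:cost}, is taken from the analysis of that algorithm by Alon and Azar~\cite{AA}. In on-line graph exploration, a depth-first search that declines some edges was introduced by Kalyanasundaram and Pruhs~\cite{KP}, and the recent constant-competitive algorithm of Balig\'acs, Coester and Zbysi\'nski~\cite{BCZ} also relies on keeping the edges it uses apart. Our contribution is to combine the two conditions. Together they can be tested by the robot, they let it reach every obstacle, and they charge its travel between obstacles directly to the area of the terrain.

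\section{Unlimited vision}

We describe the algorithm in a form that serves both scenarios. A \emph{skeleton} is a finite union $X$ of closed segments such that $\partial\cT\cup\{s\}\subseteq X\subseteq\cT$ and every connected component of $X$ meets $\partial\cT$. Thus $X$ has at most $k+1$ components. Its length is denoted by $|X|$. The robot does not know $X$ in advance, but for both skeletons used below it can tell which of the points it sees belong to $X$.

A component $C$ of $X$ is a connected plane graph. A \emph{tour} of $C$ from a point $r\in C$ is a depth-first traversal of its edges, with $r$ regarded as a vertex. It covers every edge twice and ends at $r$. To make a tour, the robot only needs to see the edges that meet at its current position.

The robot maintains the union $W$ of the components it has recorded. Initially $W=\emptyset$. A segment $pq$ with $p\in W$ and $q\in X\setminus W$ is a \emph{bridge} if
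\begin{itemize}
\item[(B1)] the closed disc with diameter $pq$ lies in $\cT$, and its interior is disjoint from $X$; and
\item[(B2)] no point of $W$ is closer to $q$ than $p$ is.
\end{itemize}
Condition (B1) provides free area next to each bridge, and (B2) will prevent bridges of similar lengths from sharing it. The exploration is the single call $\alg(s)$ of the following algorithm.

\begin{tabbing}
{\bf Algorithm} \alg\ (starting point $r\in X\setminus W$)\\
1\quad \= Make a tour of the component $C$ of $X$ containing $r$, and add $C$ to $W$\\
2 \> Make a second tour of $C$ from $r$, and at each point $p$ of this tour:\\
3 \> \qquad \= {\bf while} there is a bridge $pq$ {\bf do}\\
4 \> \> \qquad go straight to $q$; call $\alg(q)$; go straight back to $p$
\end{tabbing}

For fixed $W$, conditions (B1) and (B2) define a closed subset of the compact set $W\times(X\setminus W)$. Hence, if a bridge starts on the remaining part of a tour, there is a first point where this happens, and line 2 is well defined. Each call begins by recording a new component. Therefore the algorithm uses at most $k$ bridges, terminates, and leaves the robot at $s$.

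\begin{lemma}\label{l:visit}
For any skeleton $X$, Algorithm \alg\ visits every point of $X$.
\end{lemma}

\begin{proof}
Let $W^*$ be the final value of $W$, and suppose that $W^*\neq X$. The sets $W^*$ and $X\setminus W^*$ are disjoint, non-empty and compact. Choose $p\in W^*$ and $q\in X\setminus W^*$ at minimum distance, and let $U$ be the open disc with diameter $pq$. A point of $U$ is at distance less than $|pq|$ from both $p$ and $q$, so it belongs to neither set. Thus $U$ is disjoint from $X$, and in particular from $\partial\cT$.

If $U$ were inside an obstacle or outside $\cP_0$, then $p$ and $q$ would lie on the boundary of the same polygon, and hence in the same component of $X$. They do not, so $U$ and its closure lie in $\cT$. This is (B1).

Throughout the second tour of the component containing $p$ we have $p\in W\subseteq W^*$. So $q\notin W$, and (B2) holds by the choice of $p$ and $q$. Hence $pq$ is a bridge throughout this tour, and the loop in line 3 cannot have ended at $p$. This contradicts termination.
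\end{proof}

\begin{lemma}\label{l:cost}
For any skeleton $X$, the cost of Algorithm \alg\ is at most $4|X|+10\sqrt{Ak}$.
\end{lemma}

\begin{proof}
The tours have total length $4|X|$. The rest of the trajectory consists of the bridges used, each traversed twice. Number these bridges $p_1q_1,\dots,p_mq_m$, where $m\leq k$, so that their lengths satisfy $\ell_1\geq\dots\geq\ell_m$. Fix $j\leq m$.

The points $q_1,\dots,q_j$ are at pairwise distances at least $\ell_j$. Indeed, let $a,b\leq j$, and suppose that $p_aq_a$ was chosen before $p_bq_b$. When $p_bq_b$ was chosen, $q_a$ was already in $W$, so (B2) gives $|q_aq_b|\geq\ell_b\geq\ell_j$.

For each $i\leq j$, shrink the disc with diameter $p_iq_i$ by a homothety with center $q_i$, until its diameter is $\ell_j/2$. The resulting $j$ discs lie in $\cT$ by (B1). Their interiors are disjoint, since every interior point of the $i$-th disc is at distance less than $\ell_j/2$ from $q_i$. Hence $j\cdot\pi\ell_j^2/16\leq A$, and
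\[
2\sum_{j=1}^{m}\ell_j\;\leq\; 8\sqrt{\frac{A}{\pi}}\;\sum_{j=1}^{k}\frac{1}{\sqrt{j}}\;\leq\;16\sqrt{\frac{Ak}{\pi}}\;\leq\;10\sqrt{Ak}.
\]
\end{proof}

\begin{theorem}\label{t:upper-unlimited}
A robot with unlimited vision and no prior knowledge can explore any terrain and return to its start at cost at most $6P+10\sqrt{Ak}\leq 6P+10D\sqrt{k}$.
\end{theorem}

\begin{proof}
Let $X$ consist of $\partial\cT$ and the segment that goes East from $s$ until it first meets $\partial\cT$. This is a skeleton, and $|X|\leq P+D\leq 3P/2$. A disc that lies in $\cT$ and contains $p$ is convex, and so is entirely visible from $p$. Hence the robot at $p$ can find all points $q\in X$ satisfying (B1). It tests $q\notin W$ and (B2) from memory. So it can execute $\alg(s)$. Every point of $\cT$ is visible from a nearest point of $\partial\cT$, which is visited by Lemma~\ref{l:visit}. The bound on the cost follows from Lemma~\ref{l:cost} and~(\ref{eq:basic}).
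\end{proof}

For the lower bound we merge the two examples of~\cite{CILP} into one terrain. By~(\ref{eq:basic}), the assumption $P\geq\sqrt{A}$ below excludes no feasible values of the parameters.

\begin{theorem}\label{t:lower-unlimited}
For all $A>0$, $P\geq\sqrt{A}$ and integers $k\geq0$, there is a terrain with area $A$, perimeter $\Theta(P)$, diameter $D=\Theta(\sqrt{A})$ and $k$ obstacles, such that every trajectory exploring it with unlimited vision has length $\Omega(P+\sqrt{Ak})=\Omega(P+D\sqrt{k})$.
\end{theorem}

\begin{proof}
A \emph{hook} of width $w$ and height $h>w$ is a translate of the union of the \emph{shaft} $[0,w]\times[0,h]$ and the \emph{arm} $[0,2w]\times[h-w,h]$. We use hooks as dead ends of the terrain, open only at the bottom of the shaft. The corner $(2w,h-w)$ is then visible only from the arm: no line of sight from this corner descends, while the only way out of the arm is down the shaft. So an exploring trajectory meets every arm. Each hook adds $2h+2w$ to the perimeter.

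Let $n=\lceil 2P/\sqrt{A}\,\rceil\geq2$. Take the square $[0,1]^2$ and erect on its top side $n$ disjoint hooks of height $1$ and width $w=1/(3n)$, with lower left corners $(i/n,1)$ for $0\leq i<n$. A path between two of their arms descends to the square and climbs back, so its length is at least $2(1-w)\geq1$. Exploration therefore costs at least $n-1\geq n/2$.

If $k\geq1$, let $g=\lceil\sqrt{k}\,\rceil$ and divide $[0,1]^2$ into $g^2$ equal squares. At the centers of $k$ of them, place axis-parallel square obstacles of side $\sigma=1/(2k)\leq1/(2g)$. Into the bottom side of each obstacle, at distance $\sigma/4$ from its left side, carve a hook of width $\sigma/4$ and height $\sigma/2$. An exploring trajectory meets the arms of these $k$ hooks and the arm of the first hook on top of the square. These $k+1$ sets are at pairwise distances at least $1/(2g)$. So exploration costs at least $k/(2g)\geq\sqrt{k}/4$.

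The obstacles have total area at most $k\sigma^2\leq 1/4$ and total perimeter at most $6k\sigma=3$. Hence the terrain has area in $[3/4,2]$, diameter in $[1,\sqrt5\,]$ and perimeter in $[2n,2n+8]$. Scale it so that its area becomes $A$. The scale factor is $\Theta(\sqrt{A})$ and $n\sqrt{A}=\Theta(P)$, which gives the theorem.
\end{proof}

\section{Limited vision}

When the range of vision is 1, we keep the algorithm and change only the skeleton. Take $s$ as the origin, let $H$ be the union of the horizontal lines $y=i/2$ for $i\in\mathbb{Z}$, and put
\[ X=\partial\cT\cup(\cT\cap H). \]
The set $\cT\cap H$ contains $s$ and consists of finitely many segments (possibly single points) with endpoints on $\partial\cT$. So $X$ is a skeleton. The next lemma takes the place of the estimate for cell boundaries in~\cite[Lemma 3.1]{CILP}.

\begin{lemma}\label{l:skeleton}
$|X|\leq 2P+2A$.
\end{lemma}

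\begin{proof}
It suffices to show that $\cT\cap H$ has length at most $2A+P$. For $z\in\cT\cap H$, let $I_z$ be the vertical segment of length $1/2$ going up from $z$, without its upper endpoint. These segments are pairwise disjoint. Hence the points $z$ with $I_z\subseteq\cT$ form a set of length at most $2A$.

For every other $z$, the segment $I_z$ meets $\partial\cT$. So $z$ lies in the image of $\partial\cT$ under the map that drops each point vertically onto the nearest line of $H$ at or below it. On each strip $i/2\leq y<(i+1)/2$ this map is an orthogonal projection, so the image of $\partial\cT$ has length at most $P$.
\end{proof}

\begin{theorem}\label{t:upper-limited}
A robot with limited vision and no prior knowledge can explore any terrain and return to its start at cost at most $8P+8A+10\sqrt{Ak}$.
\end{theorem}

\begin{proof}
We first check that the robot can execute $\alg(s)$ with the skeleton $X$. It knows $H$, so it can tell which of the points it sees belong to $X$. The interior of a disc satisfying (B1) lies in $\cT\setminus X$ and therefore misses $H$. Such a disc has diameter at most $1/2$, so it is entirely visible from $p$ with limited vision. Thus the robot at $p$ can again find all points $q\in X$ satisfying (B1), and it tests $q\notin W$ and (B2) from memory.

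Now take any point $z\in\cT$ and move down from it until first meeting $H$ or $\partial\cT$. This happens within distance $1/2$, at a point of $X$ from which $z$ is visible. That point is visited by Lemma~\ref{l:visit}, so the terrain is explored. By Lemmas~\ref{l:cost} and~\ref{l:skeleton}, the cost is at most $4(2P+2A)+10\sqrt{Ak}$.
\end{proof}

\begin{theorem}\label{t:lower-limited}
For all $A>0$, $P\geq\sqrt{A}$ and integers $k\geq0$, there is a terrain with area $A$, perimeter $\Theta(P)$ and $k$ obstacles, such that every trajectory exploring it with limited vision has length $\Omega(P+A+\sqrt{Ak})$.
\end{theorem}

\begin{proof}
Take the terrain of Theorem~\ref{t:lower-unlimited}, and a trajectory of length $L$ exploring it with limited vision. This trajectory also explores it with unlimited vision, so $L=\Omega(P+\sqrt{Ak})$. It remains to show that $L=\Omega(A)$. If $A\leq8\pi$, this follows from $A\leq\sqrt{8\pi A}\leq\sqrt{8\pi}\,P$. Otherwise, mark the points of the trajectory at arc lengths $0,1,\dots,\lfloor L\rfloor$. The discs of radius 2 centered at these points cover the terrain. Hence $A\leq4\pi(L+1)$, and $L\geq A/(4\pi)-1\geq A/(8\pi)$.
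\end{proof}

Theorem~\ref{t:lower-limited} bounds every trajectory, so it also applies to a robot that has a map. Together with Theorem~\ref{t:upper-limited}, it gives the main theorem of~\cite{CILP} with the assumption of prior knowledge removed.

\begin{theorem}\label{t:main}
With limited vision, every terrain of area $A$ and perimeter $P$ with $k$ obstacles can be explored at cost $O(P+A+\sqrt{Ak})$ by a robot that knows none of these parameters. This bound is asymptotically optimal in the worst case, even among robots that know the terrain.
\end{theorem}

In particular, the fatness assumption in~\cite[Theorem 3.1]{CILP} and the logarithmic factor in~\cite[Corollary 3.1]{CILP} can both be dropped.

\end{document}
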